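# A short proof of the optimal sketching lower bound for counting graphs and hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallaugher, Kapralov and Price showed that the cost of sketching the number of copies of a graph $H$ is governed by its fractional vertex cover number $\tau$. We give a short proof of their lower bound that uses no Fourier analysis. The proof also gives more: $\Omega(m/(\varepsilon^2T)^{1/\tau})$ bits are needed for every connected hypergraph with at least two edges and every $\varepsilon\ge T^{-1/2}$. This matches their algorithm up to a logarithmic factor.

## 1. Introduction

Fix a connected hypergraph $H=(V,E)$ with $h=|E|\ge2$. Write $\#H(G)$ for the number of copies of $H$ in $G$. The *fractional vertex cover number* $\tau\ge1$ is the minimum of $\sum_v w_v$ over all $w\ge0$ with $\sum_{v\in e}w_v\ge1$ for every $e\in E$.

In an *$s$-bit protocol*, the edges of $G$ are divided among $h$ players. Each player sends one $s$-bit message to a referee, who accepts or rejects. Public randomness is free. A protocol *distinguishes* two cases if, for every division of the edges, it answers correctly with probability at least $2/3$ in each case.

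A streaming algorithm has *composable state* [KKP18] if, for each random seed, its states on two streams determine its state on their concatenation. Linear sketches are the main example. Such an algorithm with $s$-bit states gives an $s$-bit protocol: each player runs it on their own edges, and the referee composes the states.

### Previous results

The main theorem of Kallaugher, Kapralov and Price [KKP18, Theorem 19] is the following. Let $T^{-1/2}<\varepsilon\le1$ and $m\ge C_HT$. A composable algorithm that distinguishes $\#H(G)\ge T$ from $\#H(G)\le(1-\varepsilon)T$ with probability $0.99$, on inputs with at most $m$ edges, needs

$$
\Omega_H\!\left(\max\left\{\frac{m}{(\varepsilon T)^{1/\mu_2}},\ \frac{m}{(\varepsilon^2T)^{1/\mu_1}}\right\}\right) \tag{1}
$$

bits. Here $\mu_1=\max_e\tau(H\setminus e)$, and $\mu_2$ is the variant of $\tau$ in which weight may also be placed directly on edges at half price. Both are at most $\tau$.

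For graphs, one of $\mu_1,\mu_2$ equals $\tau$, which gives $\Omega_H(m/(\varepsilon T)^{1/\tau})$ [KKP18, Corollary 24]. The same paper gives an algorithm that stores $O(m/(\varepsilon^2T)^{1/\tau})$ edges on inputs of bounded degree.

The proof of (1) uses an inductive "weights lemma" and two communication games. Each game has its own reduction and its own Fourier analysis, based on the hypercontractive KKL inequality. Later work [KP20, JK21] quotes this theorem. I know of no other proof and no improvement.

### What is new

**Theorem 1.** *There are $c,C>0$, depending only on $h$, such that the following hold for all integers $T\ge1$ and $m\ge CT$ and all $\varepsilon\in(0,1]$. Inputs $G$ have at most $m$ edges.*

**(a)** *An $s$-bit protocol that distinguishes $\#H(G)\ge T$ from $\#H(G)\le(1-\varepsilon)T$ has*
$$s\ \ge\ \frac{c\,m}{\max\{1,\varepsilon^2T\}^{1/\tau}}.$$

**(b)** *If $\varepsilon T$ is an integer, an $s$-bit protocol that only distinguishes $\#H(G)=T$ from $\#H(G)=(1-\varepsilon)T$ has $s\ge c\,m/(\varepsilon T)^{1/\tau}$.*

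*Both bounds hold even when $G$ has $O_H(m)$ vertices and maximum degree at most that of $H$.*

Part (a) implies (1), because $\mu_1,\mu_2\le\tau$ and $1\le\varepsilon^2T\le\varepsilon T$ in the range of (1). Part (b) gives the corollary for graphs, with exact counts, and extends it to all hypergraphs.

Part (a) also closes two gaps left by (1).

- **Dependence on $\varepsilon$.** For triangles, (1) gives $\max\{m/(\varepsilon T)^{2/3},\,m/(\varepsilon^2T)\}$. We obtain $m/(\varepsilon^2T)^{2/3}$.
- **Hypergraphs.** The hypergraph with edges $\{0,1\},\{0,2\},\{0,3\},\{1,2,3\}$ has $\mu_1=\mu_2=3/2$ and $\tau=5/3$. For constant $\varepsilon$, (1) gives $m/T^{2/3}$. We obtain $m/T^{3/5}$.

### Method and credit

We hide copies of $H$ among isolated edges and put a random sign on every edge. We show that the referee's answer is almost uncorrelated with the product of the signs on one copy. We then fix these products one at a time. Every step concerns independent uniform signs, so we only ever need to bound the biases of single signs. The key observation is that revealing one well-chosen player's signs makes the contributions of different copies orthogonal.

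The hard distribution is essentially that of the promise game in [KKP18]. Beame, Koutris and Suciu [BKS13] combined an entropy bound with a generalized Hölder inequality on random matchings to prove lower bounds for parallel joins. Treating one block at a time while conditioning on others appears in [BDKV26], there together with hypercontractivity. Encoding parities by small subgraphs is a standard device; see [VY11].

Sections 2–4 prove Theorem 1. Section 5 includes the upper bound of [KKP18] for completeness.

## 2. Two standard facts

The first fact is the entropic form of the level-one inequality; compare [IMR14].

**Fact 2.** *Let $x$ be uniform in $\{\pm1\}^r$ and let $M$ be an $s$-bit function of $x$. Then $u_j=\mathbb E[x_j\mid M]$ satisfies $\sum_j\mathbb E u_j^2\le2s$.*

*Proof.* A sign with mean $u$ has entropy at most $1-u^2/2$ bits. By subadditivity of entropy,
$$r-s\le \operatorname{Ent}(x\mid M)\le\sum_j \operatorname{Ent}(x_j\mid M)\le r-\tfrac12\sum_j\mathbb Eu_j^2.\qquad\square$$

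By linear programming duality, there are weights $y_e\ge0$ with
$$\sum_{e\ni v}y_e\le1\quad\text{for all }v\in V,\qquad\sum_e y_e=\tau.$$
Fix such weights, and use the convention $0^0=1$. The second fact is Finner's inequality [Fin92].

**Fact 3.** *Let $(\pi_v)_{v\in V}$ be independent random variables with finite ranges. For each $e\in E$, let $g_e\ge0$ be a function of $(\pi_v)_{v\in e}$. Then $\mathbb E\prod_e g_e^{y_e}\le\prod_e(\mathbb Eg_e)^{y_e}$.*

*Proof.* Let $\mathbb E_v$ average over $\pi_v$ alone. Only the factors with $e\ni v$ depend on $\pi_v$, and their exponents sum to at most $1$. So Hölder's inequality gives $\mathbb E_v\prod_e g_e^{y_e}\le\prod_e(\mathbb E_vg_e)^{y_e}$. Apply this to each $v$ in turn. $\square$

## 3. Hidden parities

**The $(t,n)$-experiment.** Take a vertex-disjoint union of $t$ copies of $H$ and, for each $e\in E$, $n$ further copies of the single edge $e$. Every vertex and edge has a *type*, namely the vertex or edge of $H$ that it copies. There are $t+n$ edges of type $e$, and they are pairwise disjoint. Number them so that, for $i\le t$, the $i$th lies in the $i$th copy of $H$.

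Make the following choices independently.

- For each $v\in V$, name the vertices of type $v$ by a uniformly random bijection $\pi_v$ onto a fixed set of names reserved for that type. Let $f_{e,j}$ be the set of names on the $j$th edge of type $e$.
- Give each edge $f_{e,j}$ a uniform sign $x_{e,j}\in\{\pm1\}$.

Player $e$ sees the **unordered** set $\{(f_{e,j},x_{e,j}):j\le t+n\}$ and sends an $s$-bit message $M_e$. The referee outputs $A\in\{0,1\}$ from the messages. In this section all parties are deterministic. Put
$$Z_i=\prod_{e\in E}x_{e,i}\quad(i\le t),\qquad p=\frac{2s}{n}.$$

**Lemma 4.** $\ |\mathbb E[AZ_1]|\le\sqrt{2p^\tau/t}$.

*Proof.* Let $\mathbb E_x$ denote expectation over the signs, with the names fixed. Define
$$u_{e,j}=\mathbb E_x[x_{e,j}\mid M_e],\qquad\beta_{e,j}=\mathbb E_x\,u_{e,j}^2\in[0,1],\qquad\gamma_i=\prod_e\beta_{e,i}^{\,y_e}.$$

*Step 1: $\gamma_i$ is small on average.* The number $\beta_{e,j}$ is determined by the unordered set of named edges of type $e$ together with its element $f_{e,j}$. Hence it depends only on $(\pi_v)_{v\in e}$. Its distribution is the same for all $j\le t+n$, because the edges of type $e$ are disjoint and uniformly named. Fact 2 gives $\sum_j\beta_{e,j}\le2s$, so $\mathbb E\beta_{e,j}\le p$. By Fact 3,
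$$\mathbb E\gamma_i\le p^\tau. \tag{2}$$

*Step 2: one player can be dropped.* Choose distinct edges $a,b\in E$ that share a vertex, so that $y_a+y_b\le1$. Fix the names. Let $I_a$ be the set of $i\le t$ with $\beta_{a,i}\ge\beta_{b,i}$, and let $I_b$ be the set of the other $i\le t$. For $e^*\in\{a,b\}$ and $i\in I_{e^*}$,
$$\prod_{e\ne e^*}\beta_{e,i}=\min\{\beta_{a,i},\beta_{b,i}\}\prod_{e\ne a,b}\beta_{e,i}\le\gamma_i. \tag{3}$$
Indeed, the minimum is at most $\beta_{a,i}^{y_a}\beta_{b,i}^{y_b}$, and $\beta_{e,i}\le\beta_{e,i}^{y_e}$ for every other $e$.

*Step 3: reveal that player's signs.* Keep the names fixed, and let $e^*\in\{a,b\}$. The output $A$ is determined by the signs of player $e^*$ and the messages of the other players. The players' sign vectors are independent, so the conditional expectation of $Z_i$ given this information is
$$W_i=x_{e^*,i}\prod_{e\ne e^*}u_{e,i}.$$
The signs $x_{e^*,i}$ are independent of each other and of the remaining factors. So the $W_i$ are orthogonal, and $\mathbb E_xW_i^2=\prod_{e\ne e^*}\beta_{e,i}$. Cauchy–Schwarz and (3) give
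$$\Big|\mathbb E_x\Big[A\sum_{i\in I_{e^*}}Z_i\Big]\Big|=\Big|\mathbb E_x\Big[A\sum_{i\in I_{e^*}}W_i\Big]\Big|\le\Big(\sum_{i\in I_{e^*}}\gamma_i\Big)^{1/2}.$$

Add these bounds for $e^*=a$ and $e^*=b$, and average over the names. By concavity of the square root and (2),
$$\Big|\sum_{i\le t}\mathbb E[AZ_i]\Big|\le\mathbb E\Big(2\sum_{i\le t}\gamma_i\Big)^{1/2}\le\sqrt{2tp^\tau}.$$
Renumbering the $t$ copies preserves the distribution and changes no player's input. So the $t$ terms on the left are equal. $\square$

**Lemma 5.** *For $z\in\{\pm1\}$ and $0\le K\le t$,*
$$\big|\mathbb E[A\mid Z_1=\dots=Z_K=z]-\mathbb EA\big|\le2K\sqrt{2p^\tau/t}.$$

*Proof.* Let $\mathbb E_k$ denote expectation conditioned on $Z_1=\dots=Z_k=z$. For $k<t$, the sign $Z_{k+1}$ is still uniform under this conditioning, so
$$\mathbb E_{k+1}A=\mathbb E_k[A(1+zZ_{k+1})].$$

Condition further on all names and signs in the first $k$ copies. What remains is exactly the $(t-k,n)$-experiment on the unused names. The fixed signed edges can be built into the players' message functions, so $A$ is the output of an $s$-bit protocol for that experiment. Applying Lemma 4 and averaging over the conditioning gives
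$$|\mathbb E_{k+1}A-\mathbb E_kA|=|\mathbb E_k[AZ_{k+1}]|\le\sqrt{2p^\tau/(t-k)}.$$
Finally, $\sum_{k=0}^{K-1}(t-k)^{-1/2}\le2(\sqrt t-\sqrt{t-K})\le2K/\sqrt t$. $\square$

Let $\mathbb P_+$ and $\mathbb P_-$ be the experiment conditioned on $Z_1=\dots=Z_K=+1$ and on $Z_1=\dots=Z_K=-1$, respectively. Lemma 5 gives
$$\mathbb P_+(A=1)-\mathbb P_-(A=1)\le4K\sqrt{2p^\tau/t}. \tag{4}$$
By averaging over the seed, (4) also holds for randomized protocols.

## 4. Proof of Theorem 1

**From signs to a hypergraph.** For each $\sigma\in\{\pm1\}^E$ with $\prod_e\sigma_e=1$, take a separate copy of the set of names, called *layer $\sigma$*. Player $e$ inserts the edge $f_{e,j}$ into layer $\sigma$ exactly when $x_{e,j}=\sigma_e$. This needs no communication. The resulting hypergraph $G$ is a vertex-disjoint union of subhypergraphs of $H$, and it has $h2^{h-2}(t+n)$ edges.

Since $H$ is connected and has at least two edges, a copy of $H$ in $G$ must be one of the $t$ original copies, appearing in full in some layer. Copy $i$ appears in full in layer $\sigma$ exactly when $(x_{e,i})_{e\in E}=\sigma$. This happens in one layer if $Z_i=1$ and in none otherwise. Therefore
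$$\#H(G)=|\{i\le t:Z_i=1\}|. \tag{5}$$

Set $C=12h2^h$ and $n=\lfloor m/(h2^h)\rfloor$. Then $n\ge12T$ and $n=\Omega_h(m)$. We always take $t\le n$, so $G$ has at most $m/2$ edges and $O_H(m)$ vertices. Since $s=np/2$, it remains to bound $p$ from below.

**Part (a).** Suppose first that $\varepsilon^2T\ge6$. Take
$$t=2T,\qquad K=\min\{\lceil4\varepsilon T\rceil,\,2T\}\le5\varepsilon T.$$
The signs $Z_{K+1},\dots,Z_t$ are independent and uniform. By (5), the count $\#H(G)$ has mean $T\pm K/2$ and variance at most $T/2$ under $\mathbb P_\pm$.

If $K=2T$, the count is always $2T$ under $\mathbb P_+$ and always $0$ under $\mathbb P_-$. Otherwise $K/2\ge2\varepsilon T$, and by Chebyshev's inequality the count is within $\varepsilon T$ of its mean except with probability $1/(2\varepsilon^2T)\le1/12$.

In both cases, the count is at least $T$ under $\mathbb P_+$ and at most $(1-\varepsilon)T$ under $\mathbb P_-$, each with probability at least $11/12$. For a correct protocol, (4) now gives
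$$\frac16=\Big(\frac23-\frac1{12}\Big)-\Big(\frac13+\frac1{12}\Big)\le20\sqrt{\varepsilon^2T\,p^\tau}.$$
Thus $p\ge(14400\,\varepsilon^2T)^{-1/\tau}$, as required.

Now suppose that $\varepsilon^2T<6$. Put $T'=\max\{T,6\}$ and $\varepsilon'=\sqrt{6/T'}$. Then $T'\ge T$ and $(1-\varepsilon')T'\le(1-\varepsilon)T$, so the protocol is also correct for $(T',\varepsilon')$. Since $2T'\le n$ and $\varepsilon'^2T'=6$, the argument above gives $p=\Omega(1)$.

**Part (b).** Take $t=K=\varepsilon T$. Let one player add $(1-\varepsilon)T$ disjoint copies of $H$ on new vertices, which uses at most $hT\le m/2$ further edges. By (5), the count is exactly $T$ under $\mathbb P_+$ and exactly $(1-\varepsilon)T$ under $\mathbb P_-$. So (4) gives $1/3\le4\sqrt{2\varepsilon Tp^\tau}$, that is, $p\ge(288\,\varepsilon T)^{-1/\tau}$. $\blacksquare$

## 5. The matching upper bound

This section presents the vertex-sampling algorithm of [KKP18, Theorems 25 and 26]. Let $G$ have $N$ vertices, at most $m$ edges and maximum degree $d$, where $m\ge T$. Let $k=|V|$, let $w$ be an optimal fractional vertex cover of $H$, and let $\omega=\min_vw_v$. Put $\rho=B(\varepsilon^2T)^{-1/\tau}$ for a large constant $B$. If $\rho\ge1$, keep every edge and count exactly. Assume from now on that $\rho<1$.

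**The sketch.** Colour the vertices of $G$ independently. Each vertex gets colour $v\in V$ with probability $\rho^{w_v}/k$, and no colour with the remaining probability. Keep an edge if the colouring maps it bijectively onto an edge of $H$.

An edge of size $r$ has at most $k^r$ such colourings, each of probability at most $\rho k^{-r}$. So it is kept with probability at most $\rho$. By Markov's inequality, at most $R=\lceil200\rho m\rceil$ edges are kept, with probability at least $0.995$.

A Vandermonde matrix with $2R$ rows, over a prime field of size $N^{O(k)}$, is injective on $R$-sparse vectors. Hence a linear sketch of $O_H(\rho m\log N)$ bits recovers the kept edges.

**The estimate.** An *embedding* is an injection $\psi:V\to V(G)$ that maps edges to edges. There are $L=\alpha\cdot\#H(G)$ embeddings, where $\alpha=|\mathrm{Aut}(H)|$. Call $\psi$ *hit* if $\psi(v)$ has colour $v$ for every $v$. This has probability $q=k^{-k}\rho^\tau$. The number $X$ of hit embeddings can be computed from the kept edges, and $\mathbb EX=qL$.

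Vertex-disjoint embeddings are hit independently. For a fixed $\psi$, only $O_H(d^r)$ embeddings meet its image and have exactly $r$ vertices outside it. This is because $H$ is connected, so the new vertices can be chosen one at a time, each sharing an edge with a vertex already placed. Given that $\psi$ is hit, each such embedding is hit with probability at most $\rho^{\omega r}$. Thus
$$\operatorname{Var}X\le O_H(qL)\sum_{r=0}^{k-1}(d\rho^\omega)^r.$$

If $d\rho^\omega=O(1)$, then $X/(\alpha q)$ has mean $\#H(G)$ and variance $O(\#H(G)/\rho^\tau)$. For large $B$, Chebyshev's inequality shows that its error is at most $\frac\varepsilon3\max\{T,\#H(G)\}$ with probability at least $0.995$. This solves the problem in Theorem 1(a), and gives a $(1\pm\varepsilon)$-approximation whenever $\#H(G)\ge T$.

**The degree condition.** The condition $d\rho^\omega=O(1)$ always holds when $d$ is bounded. Suppose instead that $H$ is a graph with an optimal cover of full support. By complementary slackness, $\sum_{e\ni v}y_e=1$ for every $v$. Hence $\tau=k/2$, and we may take $w\equiv1/2$. Degrees up to $\rho^{-1/2}=\Theta((\varepsilon^2T)^{1/(2\tau)})$ are then allowed.

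Combining this with Theorem 1, fix any degree bound that is at least the maximum degree of $H$, and let $m\ge CT$ and $N=\Omega_H(m)$ be large enough for the instances of Section 4. The sketching complexity of counting $H$ is then $m/\max\{1,\varepsilon^2T\}^{1/\tau}$ bits, up to a factor $O(\log N)$.
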